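\documentclass{article}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{{\bf A short proof of the Kriesell--Mohr theorem \\ on rooted complete minors in line graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  \setlength{\parindent}{0em}
  \setlength{\parskip}{1.5ex}

  Suppose that a line graph is properly colored so that any two color classes together induce a connected graph,
  and that one vertex of each color has been selected. Kriesell and Mohr proved that the selected vertices are
  the roots of a complete minor. We give a short proof, which uses no result other than Menger's Theorem.
\end{abstract}

Hadwiger~\cite{Hadwiger1943} conjectured that a graph of chromatic number $k$ has a complete minor of order $k$.
This holds for $k \leq 6$~\cite{RobertsonSeymourThomas1993} and for line graphs~\cite{ReedSeymour2004},
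whereas a recent preprint~\cite{OpenAI2026} presents counterexamples to the general statement.
In his work on uniquely colorable graphs, Kriesell~\cite{Kriesell2016} considered colorings in which every two classes
induce a connected graph. He conjectured that, given such a coloring, any choice of one vertex per class
can be extended to a complete minor with one chosen vertex in each branching set.
He confirmed this for at most four colors, and for uniquely colorable graphs without antitriangles.
Kriesell and Mohr~\cite{KriesellMohr2018} settled the case of line graphs, and the purpose of this note is to simplify their proof.

We keep their plan: apply Menger's Theorem at a vertex incident with edges of all colors, contract one side of a small cut if there is one,
and arrive at a complete graph if there is no such vertex.
The two substantial changes concern the last of these situations.
In~\cite{KriesellMohr2018}, the graph is shown to be complete by a global count of the ends of two-colored paths and an analysis
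of a quadratic and a cubic polynomial; here it suffices to apply the pigeonhole principle to the neighbors of a vertex.
Complete graphs are then treated in~\cite{KriesellMohr2018} by a second induction with three cases,
which gives a stronger statement than the theorem requires;
here one branching set is a two-colored path, and Menger's Theorem supplies all the others at once.
Moreover, the case analysis for parallel edges, the two connectivity lemmas, and one of the two contractions
of~\cite{KriesellMohr2018} are no longer needed.
Three devices below go back to~\cite{Kriesell2016}: deleting a color class of size one, counting the colors in a separator,
and forming a branching set from two color classes minus one element (used there for unrooted minors of order six).

\medskip

\centerline{*}

Our graphs are finite and have no loops; parallel edges are allowed unless the graph is called {\em simple}.
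General terminology follows~\cite{Diestel2017}.
A {\em Kempe coloring} of a graph $G$ is a partition of $V(G)$ into independent sets, every two of which together induce a connected subgraph.
A {\em complete minor} of $G$ is a family of disjoint nonempty vertex sets, its {\em branching sets},
such that each induces a connected subgraph and every two are joined by an edge.
A family of disjoint sets is {\em traversed} by $T$, and $T$ is a {\em transversal} of it, if $T$ consists of exactly one element from each member.
The {\em line graph} $L(H)$ has the edges of $H$ as its vertices, two of them being adjacent if they are {\em incident}, that is, if they share an end.

\begin{theorem}[Kriesell and Mohr~\cite{KriesellMohr2018}]
  \label{T1}
  If $H$ is a graph and $T$ is a transversal of a Kempe coloring of $L(H)$, then $T$ traverses some complete minor of $L(H)$.
\end{theorem}

As in~\cite{KriesellMohr2018}, we work in $H$ itself. A set of edges {\em covers} the ends of its members.
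It is {\em connected} if it forms a connected subgraph of $H$, and two sets of edges are {\em incident} if they cover a common vertex.
In these terms, Theorem~\ref{T1} reads as follows.

\begin{theorem}
  \label{T2}
  Let the edge set of a graph $H$ be partitioned into matchings $M_1,\dots,M_k$ such that $M_i \cup M_j$ is connected whenever $i \neq j$,
  and let $T=\{t_1,\dots,t_k\}$ with $t_i \in M_i$ for all $i$.
  Then $T$ traverses a family of disjoint, connected, pairwise incident subsets of $E(H)$.
\end{theorem}

We call such a family a {\em solution}. The edges in $M_i$ have {\em color} $i$.
A vertex {\em sees} $i$ if it is covered by $M_i$, and {\em misses} $i$ otherwise.
For $i \neq j$, the set $M_i \cup M_j$ forms a path or a cycle with at least two edges, and so
\begin{equation}
  \label{E1}
  \mbox{each edge is incident with edges of all the other colors.}
\end{equation}

\medskip

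\centerline{*}

We begin by putting Menger's Theorem into a convenient form. It states that for any vertex sets $U,R$ of a graph, the maximum number of
disjoint $U$,$R$-paths equals the minimum size of a vertex set meeting all $U$,$R$-paths~\cite[Theorem~3.3.1]{Diestel2017}.

For $X \subseteq V(H)$, let $E(X)$ be the set of edges with both ends in $X$, and $\delta(X)$ the set of edges with exactly one end in $X$.
For $v \in V(H)$ and $R \subseteq E(H)$, a {\em $v$,$R$-fan} is a family of disjoint connected edge sets that is traversed by $R$ and whose members all cover $v$.
In particular, the members of a fan are pairwise incident.

\begin{lemma}
  \label{L1}
  If a graph $H$ has no $v$,$R$-fan, then there are $S \subseteq E(H)$ with $|S|<|R|$ and $X \subseteq V(H)$ with $v \in X$ such that
  \begin{itemize}
    \item[(i)] $\delta(X) \subseteq S$, and no edge from $R \setminus S$ has an end in $X$;
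    \item[(ii)] there is a $v$,$S$-fan using only edges from $E(X) \cup S$.
  \end{itemize}
\end{lemma}

{\bf Proof.}
Let $U$ be the set of edges at $v$. By Menger's Theorem, $L(H)$ has a set $S$ meeting all $U$,$R$-paths and a system of $|S|$ disjoint $U$,$R$-paths;
each of these contains exactly one element of $S$. We have $|S|<|R|$, as the paths would otherwise form a $v$,$R$-fan.
Let $X$ be the vertex set of the component of $H-S$ containing $v$. Then (i) holds since $S$ meets all $U$,$R$-paths,
and we obtain (ii) by following each of our paths from $U$ up to its element of $S$.
\hspace*{\fill}$\Box$

\medskip

\centerline{*}

The next two lemmas deal with the case that no vertex sees all colors. In both, $H$, $M_1,\dots,M_k$, and $T$ are as in Theorem~\ref{T2}, with $k \geq 1$.

\begin{lemma}
  \label{L2}
  If $H$ is simple and every vertex sees some color and misses some color, then $H$ is the complete graph on $k$ vertices.
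\end{lemma}

{\bf Proof.}
Take any vertex $v$ and a color $i$ it misses. For each color $j$ seen by $v$, the set $M_i \cup M_j$ forms a path starting at $v$; let $x_j$ be its other end.
Consider a neighbor $x$ of $v$ and any color $j$ missed by $x$. By (\ref{E1}), applied to $vx$, the vertex $x$ sees $i$ and $v$ sees $j$. Hence $x=x_j$.
Since $v$ has as many neighbors as it sees colors, it follows that the $x_j$ are distinct and are precisely the neighbors of $v$,
and that each of them misses only one color.

As $v$ was arbitrary, all vertices have degree $k-1$. In particular, $v$ sees every color $j \neq i$.
Now any vertex $z \neq v$ sees exactly one of $i,j$ for a suitable $j \neq i$, and then $z=x_j$ is a neighbor of $v$. Thus $H$ is complete and has $k$ vertices.
\hspace*{\fill}$\Box$

\begin{lemma}
  \label{L3}
  If $H$ is the simple complete graph on $k$ vertices and each color occurs at least twice, then there is a solution.
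\end{lemma}

{\bf Proof.}
Choose a vertex $v$ incident with as many edges from $T$ as possible. Let $t_j$ be one of these edges, and let $i$ be the color missed by $v$.
As $M_i$ contains two disjoint edges avoiding $v$, we have $k \geq 5$.
The path formed by $M_i \cup M_j$ starts at $v$ with $t_j$, so
\[ B:=(M_i \cup M_j) \setminus \{t_j\} \]
forms a path in $H-v$. Thus $|B| \leq k-2$, $M_i \subseteq B$, and $B \cap T=\{t_i\}$.
By (\ref{E1}), $B$ is incident with every edge from $R:=T \setminus \{t_i\}$.
Therefore, any $v$,$R$-fan in $H-B$ becomes a solution when $B$ is added to it.

Suppose that there is no such fan. Lemma~\ref{L1}, applied to $H-B$, yields $S$ and $X$ with $|S| \leq k-2$ and, in $H$, $\delta(X) \subseteq S \cup B$.
Set $Y:=V(H) \setminus X$. One of the $k-1$ edges at $v$ is not in $S$ and so lies in $E(X)$, and one of the $k-1$ edges from $R$ is not in $S$ and so lies in $E(Y)$.
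Hence $|X|,|Y| \geq 2$, and
\[ 2(k-2) \leq |X| \cdot |Y| = |\delta(X)| \leq |S|+|B| \leq 2(k-2). \]
Consequently, $\delta(X)=S \cup B$, and one of $X,Y$ has just two vertices.
This must be $Y$, because $X$ contains $v$ and an end of each edge from $M_i$.

By Lemma~\ref{L1}(i) and $S \subseteq \delta(X)$, each of the $k-1 \geq 4$ edges from $R$ has an end in $Y$, and we have seen that one of them has both ends there.
So some vertex of $Y$ is incident with at least three edges from $T$.
But the edges from $T$ at $v$ belong to $R$ and thus end in $Y$, so there are at most two of them. This contradicts the choice of $v$.
\hspace*{\fill}$\Box$

\medskip

\centerline{*}

It remains to reduce the theorem to these lemmas.

{\bf Proof of Theorem~\ref{T2}.}

We use induction on $|E(H)|$, and may assume that $k \geq 1$ and that $H$ has no isolated vertices.
If $M_i=\{t_i\}$ for some $i$, then $t_i$ is incident with all other edges by (\ref{E1}), and we add $\{t_i\}$ to a solution for $H-t_i$ and the remaining colors.
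So let each color occur at least twice. Then $H$ is simple, since two parallel edges of colors $i,j$ would make up all of the connected set $M_i \cup M_j$.
By Lemmas~\ref{L2} and~\ref{L3}, we may assume that some vertex $v$ sees all colors.

A $v$,$T$-fan would be a solution, so suppose that there is none, and take $S$ and $X$ from Lemma~\ref{L1} with $R=T$.
As $|S|<k$, some color $i$ does not occur in $S$. The edge of color $i$ at $v$ then lies in $E(X)$, whereas $t_i$ has no end in $X$.
For each $j \neq i$, the connected set $M_i \cup M_j$ therefore contains an edge from $\delta(X) \subseteq S$, necessarily of color $j$.
Hence $S=\delta(X)$, and $S$ has exactly one edge of each color other than $i$. By Lemma~\ref{L1}(i), $T \cap E(X)=\emptyset$.

Let $H'$ arise from $H$ by deleting the nonempty set $E(X)$ and identifying $X$ to a single vertex.
The sets $M_j \setminus E(X)$, $1 \leq j \leq k$, are matchings of $H'$, as the edges at the new vertex have distinct colors.
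They are traversed by $T$, and their pairwise unions are still connected. By induction, there is a solution $\mathfrak{K}$ for $H'$.

For $e \in S$, let $P_e \subseteq E(X) \cup \{e\}$ be the member of the fan from Lemma~\ref{L1}(ii) that contains $e$.
Enlarge each $A \in \mathfrak{K}$ by all $P_e$ with $e \in A \cap S$. The enlarged sets are disjoint and traversed by $T$.
If two edges $e,f$ are incident in $H'$ but not in $H$, then both belong to $S$, and $P_e$ and $P_f$ both cover $v$.
Thus the enlarged sets are connected and pairwise incident in $H$, and they form a solution.
\hspace*{\fill}$\Box$

\medskip

\centerline{*}

\end{document}
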